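# The Milnor–Turaev torsion as a regularized determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Milnor–Turaev torsion, sign and argument included, from zeta regularized determinants. The formula holds for every closed connected manifold and every finite-dimensional complex representation of its fundamental group, and it contains no undetermined phase. The Euler structure enters through the operator $\hat c(X)(d+d^*)$, where $\hat c(X)$ is Clifford multiplication by a vector field. For an acyclic unitary representation, the determinant of this operator gives the argument of the torsion. For an acyclic orthogonal one, the number of its negative eigenvalues gives the sign.

## 1 Introduction

Burghelea and Haller [BH1, Theorem 4.3] proved that the Milnor–Turaev torsion is a rational function on the variety of generically acyclic representations, and that its absolute value is a spectral invariant, the modified Ray–Singer torsion. This leaves open a problem which goes back to Turaev [Tu] and Farber–Turaev [FT].

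**Question.** *Can the Milnor–Turaev torsion itself, with its sign and its argument, be computed from elliptic operators?*

We show that it can. The answer is simplest when $\chi(M)=0$, which is automatic if an acyclic representation exists. Let $g$ be a Riemannian metric, let $X$ be a nowhere vanishing vector field with Euler structure $\mathfrak e$, and put $\hat c(X)=X^\flat\wedge+\iota_X$. Let $\rho$ be a representation of $\pi_1(M)$ on $V$. The operator $D=d+d^*$ acts, in locally constant frames, on forms with values in the associated flat bundle. Call the resulting operator $D_\rho$ and put $\Delta_\rho=D_\rho^2$. If $\Delta_\rho$ is invertible, our formula reads

$$
\tau^{\rho,\mathfrak e,\mathfrak o}_{\rm comb}
=\kappa^{-\dim V}\,\det\bigl(\hat c(X)D_\rho|_{\Omega^{\rm even}}\bigr)\prod_k\bigl(\det\Delta^k_\rho\bigr)^{m_k},
\qquad m_k=(-1)^{k+1}\lfloor k/2\rfloor. \tag{1.1}
$$

Here $\mathfrak o$ is a cohomology orientation. The real number $\kappa$ is the quotient (3.5) of determinants of untwisted operators, so it does not depend on $\rho$. All spectral cuts are along the negative real axis. The exponents are integers, so no square root has to be chosen.

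The main result is Theorem 4.4. It extends (1.1) to all representations, acyclic or not, and to all closed connected manifolds, of any dimension and Euler characteristic, orientable or not. Corollaries 4.5 and 4.6 give its consequences for the rational function of [BH1].

The closest earlier results are the following.

* In [BH1, Section 4.4] differences of the argument are recovered from the Ray–Singer torsion along holomorphic paths of representations. Farber [Fa] describes the change of sign along paths of unitary representations by an eta invariant.
* For oriented manifolds of odd dimension, Braverman and Kappeler [BK1, BK2] compare their refined analytic torsion with $\tau_{\rm comb}$, up to an undetermined phase on each connected component of the representation space. Huang [Hu] shows that this phase varies with the component, and computes it up to sign on components containing an acyclic unitary representation. The dynamical torsion of Chaubet and Dang [CD] also agrees with the Turaev torsion up to a locally constant factor.
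* The complex-valued torsion of Burghelea and Haller [BH2, BH3] is defined when the flat bundle carries a nondegenerate symmetric bilinear form. By the theorem of Su and Zhang [SZ], it computes the square of $\tau_{\rm comb}$.
* Cappell and Miller [CM] compute the product of the torsions of a flat bundle and its dual.

Each of these loses a sign, or a constant on every component. To our knowledge no earlier analytic formula determines $\tau_{\rm comb}$ at an arbitrary representation, for instance at an isolated one.

We now describe the contents. Section 2 compares the determinant of a twisted operator with that of the untwisted one. All local anomalies cancel in this comparison, and Proposition 2.2 provides the one asymptotic estimate we need. Section 3 constructs the analytic torsion and proves its invariance under deformations. Section 4 identifies it with $\tau_{\rm comb}$. The appendix checks the signs against the conventions of [BH1].

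Several ideas are borrowed. The Laplacian $\Delta_\rho$ is the one used in [BK1, CM]. Combining $d+d^*$ with $\hat c(X)$ goes back to Atiyah [At]. The deformation in Section 4 is due to Witten [Wi]; it was analyzed by Helffer and Sjöstrand [HS] and applied to torsion by Bismut and Zhang [BZ]. Comparing two operators which agree near the critical points, instead of computing the asymptotics of either, is the strategy of Burghelea, Friedlander and Kappeler [BFK]; see also Braverman [Br]. The new ingredient is the first order determinant in (1.1), together with its exact evaluation. The only comparison theorem we use is the Cheeger–Müller theorem for the trivial line bundle, which evaluates $\kappa$.

## 2 Twisted operators and relative determinants

Throughout, $M$ is a closed connected manifold of dimension $n\ge1$ with base point $x_0$, and $\chi=\chi(M)$. We fix a complex representation $\rho\colon\pi_1(M,x_0)\to \mathrm{GL}(V)$, put $N=\dim V$, and let $F$ be the associated flat bundle, with $F_{x_0}=V$. The trivial one-dimensional representation is denoted by $\mathbf 1$.

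A *ball* is the interior $U$ of a smoothly embedded closed $n$-disk, with $x_0\in U$. Given a ball, we identify $F|_U$ with $U\times V$ by parallel transport. For estimates only, we use a Hermitian metric on $F$ which is constant on $U$.

### 2.1 The relative trace

Let $E$ be a vector bundle and $W$ a finite-dimensional vector space. Put
$$\mathcal E=C^\infty(E)\oplus W,\qquad \mathcal E_F=C^\infty(E\otimes F)\oplus(W\otimes V).$$
The summand $W$ is needed only when $\chi\ne0$. Functions act on it through their value at $x_0$. A pseudodifferential operator on $\mathcal E$ is a $2\times2$ matrix whose first entry is pseudodifferential and whose other entries have smooth kernels. Its order and symbol are those of the first entry.

An operator is *supported in $U$* if its kernel has compact support in $U$ in each variable ranging over $M$. It is *local* if it is the sum of a differential operator and a pseudodifferential operator supported in $U$. A local operator $A$ has a twist $A_F$ on $\mathcal E_F$, given by $A\otimes1$ in flat trivializations. Twisting respects composition.

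A pair $(B,A)$ of pseudodifferential operators on $\mathcal E_F$ and $\mathcal E$ is *matched* if $B-A\otimes 1$ has a smooth kernel in every flat trivialization over a small disk. Its *relative trace* is
$$
\operatorname{tr}(B,A)=\int_M\operatorname{trace}\,(B-A\otimes1)(x,x)+\operatorname{Tr}_{W\otimes V}B-N\operatorname{Tr}_WA .
$$
It vanishes on $(A_F,A)$ for local $A$. For operators of order less than $-n$ it equals $\operatorname{Tr}B-N\operatorname{Tr}A$.

**Lemma 2.1.** *Matched pairs form an algebra which contains the inverses of its invertible elliptic elements. The relative trace vanishes on commutators.*

*Proof.* Cut off the kernel of $A$ near the diagonal of $M\times M$ to obtain $A'$, and twist $A'$ by parallel transport along short geodesics. Then $(B,A)$ is the sum of $(A'_F,A')$ and a pair of smoothing operators. Since $F$ is flat, this twisting respects products of operators supported close enough to the diagonal. Hence matched pairs form an algebra. Twisting a parametrix proves the assertion on inverses.

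The commutator of two pairs of the form $(A'_F,A')$ has the same form, so its relative trace is zero. A commutator with a smoothing operator is smoothing and has ordinary trace zero. ∎

### 2.2 Determinants

A classical pseudodifferential operator of positive order is *admissible* if its principal symbol has no eigenvalue in $(-\infty,0]$. Such an operator has index zero, and only finitely many eigenvalues in a small sector around the negative axis. If it is invertible, put
$$\zeta_A(z)=\operatorname{Tr}A^{-z},\qquad \det A=\exp(-\zeta_A'(0)).$$
Any ray in that sector which avoids the spectrum may serve as the cut, and $\det A$ does not depend on the choice.

We use the following standard facts [Se, Sh, KV]. The function $\zeta_A$ is meromorphic and regular at $0$. The powers $A^{-z}$ are determined locally by the symbol of $A$, up to smoothing operators depending holomorphically on $z$. In a smooth family, $\partial_s\zeta_A(z)=-z\operatorname{Tr}(\dot AA^{-z-1})$ for large $\operatorname{Re}z$. If $S$ is smoothing and $A+S$ is invertible, then
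$$\det(A+S)=\det A\cdot\det(1+A^{-1}S), \tag{2.1}$$
where the last factor is a Fredholm determinant. The summand $W$ only contributes perturbations of finite rank to these statements.

For a matched pair of invertible admissible operators put
$$\operatorname{rdet}(B,A)=\det B\,/\,(\det A)^N.$$
For local $A$ we abbreviate $\operatorname{rdet}(A_F,A)$ to $\operatorname{rdet}A$. By locality and analytic continuation, $\zeta_B(z)-N\zeta_A(z)$ is the entire function $\operatorname{tr}(B^{-z},A^{-z})$. Continuing the variation formula in the same way gives
$$\partial_s\log\operatorname{rdet}(B,A)=\operatorname{tr}(\dot BB^{-1},\dot AA^{-1}). \tag{2.2}$$

If $A$ is real, its nonreal eigenvalues occur in conjugate pairs. Therefore $\det A$ is real, and
$$\operatorname{sign}\det A=(-1)^{\nu(A)}, \tag{2.3}$$
where $\nu(A)$ counts the negative eigenvalues with algebraic multiplicity.

### 2.3 Localization

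Consider families of operators depending on a large parameter $r$. A family is *tempered of order $k$* if each of its Sobolev norms $H^j\to H^{j-k}$, $j\in\mathbb Z$, is bounded by a power of $r$. It is *negligible* if each of its norms $H^{-j}\to H^j$ is $O(r^{-\infty})$. Negligible families form an ideal in the tempered ones, and we write $\equiv$ for congruence modulo this ideal.

Suppose a family is the sum of a fixed elliptic operator of order $m$ and a tempered family of lower order. If its inverse is polynomially bounded on $L^2$, then that inverse is tempered of order $-m$. This follows from the elliptic estimates for the operator and its adjoint.

**Proposition 2.2.** *Let $L$ be a local admissible operator of order $m\in\{1,2\}$ such that both $L$ and $L_F$ satisfy an estimate*
$$\operatorname{Re}\langle L\omega,\omega\rangle\ge\varepsilon\|\omega\|_{m-1}^2-C\|\omega\|_0^2,\qquad\varepsilon>0. \tag{2.4}$$
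*Let $h$ be a positive smooth function and $B$ a bundle endomorphism. Let $Q_t$ be a tempered family of classical pseudodifferential operators of order zero, supported in a fixed compact subset of $U$. Put*
$$A_t=L+t^mh+t^{m-1}B+Q_t.$$
*If $A_t$ has a tempered inverse for large $t$, then so has $(A_t)_F$, and $\operatorname{rdet}A_t\to1$ as $t\to\infty$. The estimates are uniform for $B$ in a $C^\infty$-bounded set on which the hypothesis holds uniformly.*

*Proof.* Put $L_t=A_t-Q_t$. For $\lambda\ge0$ let $r=t+\lambda^{1/m}$. For large $t$, estimate (2.4) gives
$$\operatorname{Re}\langle(L_t+\lambda)\omega,\omega\rangle\ge\varepsilon'\bigl(\|\omega\|^2_{m-1}+r^m\|\omega\|_0^2\bigr).$$
So $R=(L_t+\lambda)^{-1}$ exists, is tempered of order $-m$ in $r$, and has norm $O(1/r)$ from $L^2$ to $H^{m-1}$. The same holds for the resolvent $R_F$ of $(L_t)_F$.

*Step 1: the two resolvents agree locally.* Choose a compact set $K_0\subset U$ which contains $x_0$ and supports both $Q_t$ and the nondifferential part of $L$. Consider cutoff functions $\eta,\theta$ with $\theta=1$ near $\operatorname{supp}\eta$, of one of two kinds:

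* $\eta=1$ near $K_0$, and $\theta$ is supported in $U$;
* $\theta$ is supported in a disk disjoint from $K_0$.

In either case $[L,\theta]$ is a differential operator of order $m-1$ supported in $\operatorname{supp}d\theta$. Insert nested cutoffs $\theta_1,\dots,\theta_l$ between $\eta$ and $\theta$. Repeated use of $[R,\theta_i]=-R[L,\theta_i]R$ gives
$$[L,\theta]R\eta=\pm[L,\theta]R\,[L,\theta_l]R\cdots[L,\theta_1]R\,\eta .$$
Each factor $[L,\theta_i]R$ is tempered of order $-1$ and has $L^2$ norm $O(1/r)$. To estimate the product from $H^{-j}$ to $H^j$, use the outer $2j$ factors to gain derivatives and the remaining ones to gain powers of $1/r$. Since $l$ is arbitrary, $[L,\theta]R\eta$ is negligible.

Trivializing $F$ near $\operatorname{supp}\theta$, we have
$$R_F\eta-\theta R\eta\otimes1=-R_F\bigl([L,\theta]R\eta\otimes1\bigr).$$
Hence
$$\eta R_F\eta\equiv\eta R\eta\otimes1. \tag{2.5}$$
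Finitely many of the sets $\{\eta=1\}$ cover $M$, so $\operatorname{tr}(R_F,R)=O(r^{-\infty})$.

*Step 2: the determinant of $L_t$.* For $0<\operatorname{Re}z<1$ we have $L_t^{-z}=\frac{\sin\pi z}{\pi}\int_0^\infty\lambda^{-z}R\,d\lambda$, and likewise for the twist. By (2.5) we may take relative traces under the integral and then differentiate at $z=0$. This yields
$$\operatorname{rdet}L_t=\exp\Bigl(-\int_0^\infty\operatorname{tr}(R_F,R)\,d\lambda\Bigr)\longrightarrow1 .$$

*Step 3: adding $Q_t$.* Put $\lambda=0$ and take $\eta$ of the first kind. The compact operators $K=Q_tR\eta\otimes1$ and $K'=(Q_t)_FR_F\eta$ are supported in $U$, so we may regard both as acting on $\mathcal E\otimes V$. By (2.5), $K'\equiv K$.

Since $\eta Q_t=Q_t$, the operator $(L_t+zQ_t)_F$ is invertible exactly when $1+zK'$ is. In that case
$$(L_t+zQ_t)_F^{-1}=R_F-zR_F\eta\,(1+zK')^{-1}(Q_t)_FR_F$$
and
$$(Q_t)_F(L_t+zQ_t)_F^{-1}\eta=K'(1+zK')^{-1}.$$
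The untwisted versions of these identities hold too. In particular $(1+K)^{-1}=1-Q_tA_t^{-1}\eta\otimes 1$ is polynomially bounded. For large $t$ the same follows for $(1+K')^{-1}$, and then for $(A_t)_F^{-1}$.

For fixed $t$, invertibility fails only for a discrete set of $z\in\mathbb C$. Along a path from $0$ to $1$ avoiding this set, (2.2) and Lemma 2.1 give
$$\partial_z\log\operatorname{rdet}(L_t+zQ_t)=\operatorname{Tr}\bigl(K'(1+zK')^{-1}-K(1+zK)^{-1}\bigr).$$
The right side is the logarithmic derivative of the Fredholm determinant of $(1+zK')(1+zK)^{-1}$. Thus
$$\operatorname{rdet}A_t=\operatorname{rdet}L_t\cdot\det\bigl(1+(K'-K)(1+K)^{-1}\bigr)\longrightarrow1.\qquad∎$$

## 3 Euler structures and analytic torsion

### 3.1 Milnor–Turaev torsion

We use the conventions of [BH1, Section 3]. An Euler structure is a class $[X,c]$, where $X$ is a vector field with isolated zeros and $c$ is an integral one-chain with $\partial c=\sum_x\operatorname{IND}_X(x)\,x-\chi x_0$. The relation is $[X_1,c]=[X_2,c+\operatorname{cs}(X_1,X_2)]$, with chains taken modulo boundaries. Here $\operatorname{cs}(X_1,X_2)$ is the zero set of a generic homotopy. The torsion lies in the line
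$$\operatorname{Det}(\rho)=\det H^*(M;\rho)\otimes(\det V)^{-\chi}.$$
We identify de Rham and simplicial cohomology by integration.

From now on $W=\mathbb C^{|\chi|}$, with its standard basis and real structure. We declare it odd if $\chi>0$ and even if $\chi<0$. For a graded space $C$ put $\hat C=(W\otimes V)\oplus C$.

If $C$ is finite-dimensional with Euler characteristic $N\chi$, the even and odd parts of $\hat C$ have equal dimension. Taking wedge products in order of increasing degree, with the copies of $V$ first, identifies
$$\det C\otimes(\det V)^{-\chi}=\operatorname{Hom}(\det\hat C^{\rm odd},\det\hat C^{\rm even}).$$
An isomorphism $j\colon\hat C^{\rm odd}\to\hat C^{\rm even}$ therefore defines an element $\det j$ of this line.

If $C$ is a complex computing $H^*(M;\rho)$, the sign-refined isomorphism $\det C\to\det H(C)$ induces a map $\varphi_C$ from this line to $\operatorname{Det}(\rho)$. It is natural for isomorphisms of complexes. Moreover, let $C'$ be acyclic, with a chain contraction $\gamma$ satisfying $\gamma^2=0$. Then Lemma A.1 gives
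$$\varphi_{C\oplus C'}\bigl(\det(j\oplus(d+\gamma))\bigr)=\varphi_C(\det j). \tag{3.1}$$

Let $\mathcal K$ be a smooth triangulation, with barycenters $x_\sigma$ and Euler vector field $X_{\mathcal K}$. Choose paths $\pi_\sigma$ from $x_0$ to $x_\sigma$ such that
$$\mathfrak e=\Bigl[X_{\mathcal K},\sum_\sigma(-1)^{\dim\sigma}\pi_\sigma\Bigr]. \tag{3.2}$$
Such paths exist by [BH1, Lemma 3.3]. They identify $C^*_{\mathcal K}(M;\rho)$ with $C^*_{\mathcal K}(M)\otimes V$ as graded spaces.

Orient the simplices, and list them by increasing dimension after the basis of $W$. Let $j_{\mathcal K}$ send the $i$-th odd member of this list to the $i$-th even member. Make these choices so that $\varphi(\det j_{\mathcal K})\in\det H^*(M;\mathbb R)$ is positive for the cohomology orientation $\mathfrak o$. The Milnor–Turaev torsion is
$$\tau^{\rho,\mathfrak e,\mathfrak o}_{\rm comb}=\varphi\bigl(\det(j_{\mathcal K}\otimes1_V)\bigr)\in\operatorname{Det}(\rho).$$
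For acyclic $\rho$ this is a number. Its inverse is the rational function $\mathcal T^{\mathfrak e,\mathfrak o}_{\rm comb}(\rho)$ of [BH1].

### 3.2 Clifford multiplication

Let $g$ be a Riemannian metric and $w$ a smooth real function. Put
$$\delta=e^{2w}d^*e^{-2w},\qquad D=d+\delta,\qquad\Delta=D^2.$$
The case of interest is $w=0$; other weights occur only in the proof. These operators, and $\hat c(X)$, act on $\hat\Omega=W\oplus\Omega(M)$, by zero on $W$. The principal symbol $p(\xi)=i(\xi\wedge-\iota_\xi)$ of $D$ is Hermitian, has square $|\xi|^2$, and anticommutes with $\hat c(X)$.

**Definition 3.1.** Let $X$ be a vector field whose zeros lie in a ball $U$. A *completion* of $\hat c(X)$ is an invertible real operator
$$J=\hat c(X)+J'\colon\ \hat\Omega^{\rm odd}\to\hat\Omega^{\rm even},$$
where $J'$ is classical of order zero, is supported in $U$, and has principal symbol $b^2p(\xi)/|\xi|$. Here $b\in C_c^\infty(U)$ is nonnegative, and positive at the zeros of $X$.

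If $X$ has no zeros, then $W=0$ and we may simply take $J=\hat c(X)$.

**Lemma 3.2.** *Completions exist, and their inverses are local. The operator $JD$ on $\hat\Omega^{\rm even}$ is admissible. Both it and its twist satisfy (2.4) with $m=1$.*

*Proof.* Using the unweighted operators, put
$$J_0=\hat c(X)+bD(1+\Delta)^{-1/2}b. \tag{3.3}$$
The straight line from its symbol to $p(\xi)/|\xi|$ consists of invertible symbols. So $J_0\colon\Omega^{\rm odd}\to\Omega^{\rm even}$ has index $-\chi$, and it has index zero once $W$ is added. Off $\operatorname{supp}b$ it is the invertible bundle map $\hat c(X)$. Hence the kernels of $J_0$ and of its adjoint are supported in $\operatorname{supp}b$. Adding a real isomorphism between them gives a completion.

Given a completion $J$, let $\eta\in C_c^\infty(U)$ equal $1$ near a compact set which supports $J'$ and contains the zeros of $X$. Then $\eta$ commutes with $J$, and $J^{-1}=(1-\eta)\hat c(X)^{-1}+\eta J^{-1}$ is local.

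The symbol $\hat c(X)p(\xi)$ is skew-Hermitian with square $-|X|^2|\xi|^2$. Thus the symbol of $JD$ has eigenvalues $|\xi|(b^2\pm i|X|)$, which proves admissibility. Finally, $JD$ differs from $\hat c(X)D+b(1+\Delta)^{1/2}b$, formed with the unweighted operators, by a local operator of order zero. The first summand has bounded real part and the second is nonnegative. This remains true after twisting. ∎

### 3.3 The analytic torsion

In this subsection all operators are twisted by $F$. Let $P$ be the spectral projection of $\Delta$ for a disk $\{|\mu|<a\}$ whose boundary avoids the spectrum. It commutes with $d$ and $\delta$. Its kernel is contracted by $\delta\Delta^{-1}$, so its image $C$ is a finite-dimensional complex computing $H^*(M;\rho)$.

Choose any isomorphism $u\colon\hat C^{\rm even}\to\hat C^{\rm odd}$ and extend it by zero on $\ker P$. Then $D_u=D(1-P)+u$ is an isomorphism from the even part of $\hat\Omega(M;F)$ to the odd part. Put
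$$\Phi(\rho)=\det(JD_u)\cdot\prod_k\det\bigl(\Delta^k(1-P)+P\bigr)^{m_k}\cdot\varphi_C(\det u^{-1})\ \in\operatorname{Det}(\rho).$$
The only property of the exponents $m_k$ in (1.1) that we need is
$$m_k+m_{k+1}=\begin{cases}0&k\text{ even},\\-1&k\text{ odd}.\end{cases} \tag{3.4}$$

**Lemma 3.3.** *The element $\Phi(\rho)$ depends neither on $u$ nor on $a$.*

*Proof.* Replace $u$ by $u\alpha$, with $\alpha$ an automorphism of $\hat C^{\rm even}$. By (2.1) the first factor is multiplied by $\det\alpha$, while the last is divided by $\det\alpha$.

Increasing $a$ replaces $C$ by $C\oplus C'$, where $C'$ has the contraction $\gamma=\delta\Delta^{-1}$. Replace $u$ by $u\oplus D|_{C'}$, so that $D_u$ is unchanged. By (3.1) and $(d+\gamma)^2=1$, the last factor is multiplied by the determinant of $D^{-1}(d+\gamma)$ on $C'^{\,\rm even}$. This operator is the identity on $\operatorname{im}\delta$ and equals $\Delta^{-1}$ on $\operatorname{im}d$. Its determinant is therefore $\prod_{k\text{ odd}}e_k^{-1}$, where $e_k=\det(\Delta|_{dC'^k})$.

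The middle factor is divided by $\prod_k(e_{k-1}e_k)^{m_k}$. By (3.4) this is the same number. ∎

To normalize $\Phi$, take $w=0$ and the trivial representation, and let $C$ be the space of harmonic forms. Choose a real isometry $u_0\colon\hat C^{\rm even}\to\hat C^{\rm odd}$ for which $\varphi_C(\det u_0^{-1})$ is $\mathfrak o$-positive. Put
$$\kappa=\det(JD_{u_0})\Big/\prod_{k\text{ odd}}({\det}'\Delta^k)^{1/2}. \tag{3.5}$$
Here $\det'$ omits the zero eigenvalues, and the square roots are the positive ones. By (2.3) and (2.1), $\kappa$ is a nonzero real number independent of $u_0$.

**Definition 3.4.** For $w=0$, the *analytic torsion* is
$$\tau_{\rm an}^{\rho,X,\mathfrak o}=\kappa^{-N}\Phi(\rho)\in\operatorname{Det}(\rho).$$

No triangulation enters this definition.

### 3.4 Invariance

**Proposition 3.5.** *For a fixed ball $U$, the element $\Phi(\rho)\otimes\Phi(\mathbf 1)^{-N}$ is independent of $g$, $w$ and $J$. It depends on $X$ only through its homotopy class as a nowhere vanishing vector field on $M\setminus U$.*

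*Proof.* Consider first a smooth family $(g_s,w_s,X_s,J_s)$. We show that the derivative vanishes at an arbitrary parameter value, which we call $s=0$. In this computation each letter denotes a matched pair, consisting of the operator for $\rho$ and the operator for $\mathbf 1$. Write $\ell(A)=\operatorname{tr}(\dot AA^{-1})$ at $s=0$. By Lemma 2.1, $\ell$ is additive under composition. Since $\dot JJ^{-1}$ is local, $\ell(J)=0$.

Choose one radius $a$ for all small $s$. Put
$$T_s=P_sP_0+(1-P_s)(1-P_0),$$
extended by the identity on the finite-dimensional summand. This is an invertible chain map which induces the identity in cohomology and conjugates $P_0$ to $P_s$. The operator $\dot T=\dot P(2P_0-1)$ has finite rank and is off-diagonal with respect to $P_0$. Hence $\ell(T)=0$ in every degree. Choose $u_s=T_suT_s^{-1}$. Then the last factor in $\Phi$ is constant.

Put $\delta'_s=T_s^{-1}\delta_sT_s(1-P_0)$. Conjugation by $T_s$ turns $D_{u_s}$ and $\Delta_s(1-P_s)+P_s$ into
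$$d(1-P_0)+\delta_s'+u\qquad\text{and}\qquad d\delta'_s+\delta'_sd+P_0 .$$
Let $\beta=\dot\delta'$ and $G=\Delta_0^{-1}(1-P_0)$. Let $y_k$ be the relative trace of $\beta dG$ on $k$-forms. The operator $\beta\delta G$ lowers degrees by two and so has no trace. Since $G$ commutes with $d$, Lemma 2.1 gives
$$\ell(D_u)=\sum_{k\text{ odd}}y_k,\qquad\ell\bigl(\Delta^k(1-P)+P\bigr)=y_{k-1}+y_k .$$
By (2.2) and (3.4), the logarithmic derivative of $\Phi(\rho)\otimes\Phi(\mathbf 1)^{-N}$ is
$$\sum_{k\text{ odd}}y_k+\sum_k(m_k+m_{k+1})y_k=0.$$

Next, replace $J$ by a completion $J+S$, with $S$ smoothing and supported in $U$. By (2.1), $\Phi(\mathbf 1)$ is multiplied by $\det(1+SJ^{-1})$. As $SJ^{-1}$ is supported in $U$, the element $\Phi(\rho)$ is multiplied by the $N$-th power of this number. So their combination is again unchanged.

Finally, any two sets of data as in the statement are joined by a path along which all conditions hold, except possibly the invertibility of $J_s$. Indeed, deform $J$ linearly to (3.3), and then deform $b$, $g$, $w$ and $X$, extending the given homotopy of $X$ over $U$. As in Lemma 3.2, near each parameter value $J_s$ becomes invertible after adding a fixed smoothing operator supported in $U$. The two cases above show that the resulting element is well defined and locally constant along the path. ∎

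## 4 The comparison theorem

### 4.1 Triangulations and Morse functions

We need a Morse function adapted to a triangulation. Such functions are familiar, but we give a construction because the Euler structure has to be tracked.

**Lemma 4.1.** *For a smooth triangulation $\mathcal K$ there is a smooth function $f$ with the following properties.*

1. *Its critical points are the barycenters. Near $x_\sigma$ there are coordinates $(x',x'')$ in which $\sigma=\{x''=0\}$ and $f=f(x_\sigma)-|x'|^2/2+|x''|^2/2$.*
2. *On each simplex $\sigma$ we have $f\le f(x_\sigma)$.*
3. *For any metric, $\nabla f$ is homotopic to $X_{\mathcal K}$ through vector fields vanishing only at the barycenters.*

*Proof.* Let $y_v$ be the barycentric coordinates. Define a vector field $Z$ by
$$Zy_v=y_v\Bigl(\sum_{v'}y_{v'}^2-y_v\Bigr).$$
It is smooth on each closed simplex and tangent to all faces, hence Lipschitz on $M$. Its zeros are the barycenters. For a strictly convex smooth function $\phi$, the function $f_\phi=-\sum_v\phi(y_v)$ satisfies
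$$Zf_\phi=\sum_{v<v'}y_vy_{v'}\bigl(\phi'(y_v)-\phi'(y_{v'})\bigr)(y_v-y_{v'}),$$
which is positive off the barycenters. The smallest nonzero coordinate does not decrease along the flow. Hence every interior point of $\sigma$ flows to $x_\sigma$.

The flow preserves the order $y_0\ge y_1\ge\cdots$ of the coordinates. In this order, the piecewise linear function with value $\dim\sigma$ at $x_\sigma$ is $2\sum_kky_k$. Its derivative along $Z$ is $2\sum_{i<k}(k-i)y_iy_k(y_i-y_k)$, again positive off the barycenters. Thus $Z$ is a Lipschitz Euler vector field as in [BH1, Section 2.7], and it is homotopic to $X_{\mathcal K}$ without additional zeros.

It now suffices to find a smooth $f$ with the normal forms in (1) and with $Zf>0$ off the barycenters. Indeed, (2) then follows by flowing along $Z$, and (3) follows from the linear homotopy between $Z$ and $\nabla f$.

Let $k=\dim\sigma$, and choose coordinates centered at $x_\sigma$ with $\sigma=\{x''=0\}$. On each $n$-simplex containing $\sigma$, the linearization of $(k+1)Z$ is $-1$ on $T\sigma$ and $+1$ on the quotient by $T\sigma$. So on that simplex
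$$(k+1)Z=(-x'+Bx'',\,x'')+O(|x|^2)$$
for some linear map $B$. For large $\Lambda$, the function $-|x'|^2+\Lambda|x''|^2$ therefore has positive derivative along $Z$ in a punctured neighborhood of $x_\sigma$. Extend these functions to a smooth function $q$ on $M$. Let $O$ be an open neighborhood of the barycenters on which $Zq>0$, except at the barycenters themselves.

Let $x\notin O$. Power sums determine the coordinates of $x$ up to order. So for generic positive $a_i$ and $\phi(y)=\sum_{i=2}^{n+1}a_iy^i$, the value $f_\phi(x)$ differs from all the values $f_\phi(x_\sigma)$. Compose $f_\phi$ with a smooth nondecreasing function which is constant near the latter values and has positive derivative at $f_\phi(x)$. By compactness, a finite sum $f_1$ of such compositions satisfies $Zf_1>0$ on $M\setminus O$. It is constant near each barycenter, and $Zf_1\ge0$ everywhere.

For small $\varepsilon>0$, the function $f_2=f_1+\varepsilon q$ has $Zf_2>0$ off the barycenters. Near them it is smooth, and it has the required form after rescaling the coordinates. Mollify $f_2$ away from the barycenters, using charts and a partition of unity. Since $f_2$ is Lipschitz and both $Z$ and $Zf_2$ are continuous, the $Z$-derivatives of the mollifications converge uniformly to $Zf_2$. A sufficiently fine mollification is the desired $f$. ∎

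Fix such a function for a triangulation in which $x_0$ is not a barycenter, and normalize it by $f(x_0)=0$.

**Lemma 4.2.** *Let $X$ vanish at most at $x_0$, and let $\mathfrak e=[X,0]$. There is a ball $U$ containing all barycenters such that (3.2) holds for paths in $U$, and such that $X$ and $\nabla f$ are homotopic as nowhere vanishing fields on $M\setminus U$.*

*If $n\ge2$, every Euler structure has the form $[X,0]$, where $X$ can be taken nowhere vanishing if $\chi=0$.*

*Proof.* Suppose $n\ge2$, and let $\mathfrak e$ be any Euler structure. Choose paths satisfying (3.2) and a small ball $U'$. Deform each path into a path in $U'$ followed by a path $p_\sigma(s)$, $0\le s\le1$. By general position we may assume that $x_0$ and the points $p_\sigma(s)$ are pairwise distinct for each $s$. Extend this motion of points to an isotopy of $M$ fixing $x_0$. The isotopy carries $U'$ to a ball $U$, and every $\pi_\sigma$ is homotopic to a path in $U$.

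Thus $\mathfrak e=[\nabla f,c]$ with $c$ supported in $U$. Changing $\nabla f$ inside $U$ to a field which vanishes only at $x_0$, or nowhere if $\chi=0$, proves the last assertion.

Now let $\mathfrak e=[X,0]$. Since $M\setminus U$ retracts to an $(n-1)$-complex, the only obstruction to the required homotopy is the primary one. Its Poincaré dual in $H_1(M,\bar U;\mathbb Z)$ is represented by $\operatorname{cs}(\nabla f,X)$; compare the proof of [BH1, Proposition 3.4]. This chain equals $-c$ modulo boundaries, so the obstruction vanishes.

If $n=1$, let $U$ be the complement of a short closed arc which misses $x_0$ and on which $Xf>0$. The linear homotopy has no zeros on this arc, which gives both properties. ∎

### 4.2 The Witten deformation

**Proposition 4.3.** *Let $X$ vanish at most at $x_0$, and let $\mathfrak e=[X,0]$. For every metric and every completion,*
$$\Phi(\rho)\big/\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}=\bigl(\Phi(\mathbf 1)\big/\tau_{\rm comb}^{\mathbf 1,\mathfrak e,\mathfrak o}\bigr)^N .$$

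*Proof.* We first choose convenient data. A completion supported in a small ball is also a completion for every larger ball. By Proposition 3.5, the quotient of the two sides is therefore independent of the ball. Take the ball $U$ of Lemma 4.2.

By Proposition 3.5 again, we may replace $X$ by $\nabla f$ and take $g$ Euclidean in the coordinates of Lemma 4.1. Fix a completion $J$ of $\hat c(\nabla f)$. We may then use the weight $tf$ and the completion $e^{tf}Je^{-tf}$, for any $t$. Conjugation by $e^{tf}$ turns these data into the differential $e^{-tf}de^{tf}$, the fixed operator $J$, and
$$D_t=d+d^*+t\hat c(\nabla f),\qquad\Delta_t=D_t^2=\Delta_0+t^2|\nabla f|^2+tB,$$
where $B$ is a degree preserving bundle endomorphism. Let $\Phi_t(\rho)$ be the resulting element. It suffices to find nonzero numbers $\vartheta(t)$, independent of $\rho$, such that
$$\Phi_t(\rho)=\vartheta(t)^N\,(1+o(1))\,\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}\qquad(t\to\infty). \tag{4.1}$$

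*Step 1: the untwisted operators.* For a $k$-simplex $\sigma$, let $\psi_\sigma$ be the $L^2$-normalized form obtained by cutting off
$$e^{-t|x|^2/2}\,dx'_1\wedge\dots\wedge dx'_k$$
with a fixed bump function equal to $1$ near $x_\sigma$. Choose the supports to be disjoint and contained in $U$. Also arrange that $\operatorname{supp}\psi_\sigma$ meets no other closed $k$-simplex.

Let $\Pi_t$ be the orthogonal projection onto the span of these forms. The uncut Gaussians are annihilated by $D_t$, so $D_t\Pi_t\equiv0\equiv\Pi_tD_t$. The basic estimate for the Witten Laplacian says that, for some $\varepsilon>0$ and all large $t$,
$$\|D_t\omega\|^2\ge\varepsilon t\|\omega\|^2\qquad\text{whenever }\Pi_t\omega=0 .$$
See [Zh, Chapter 5] or [BH3, Section 2]. This estimate uses neither orientability nor transversality.

Identify $\psi_\sigma$ with $\sigma$. Then $j_{\mathcal K}^{-1}$ defines an isometry $v_t$ from the even to the odd part of $W\oplus\operatorname{im}\Pi_t$. Extend it by zero on $\ker\Pi_t$. The families $\Pi_t$ and $v_t$ are tempered and supported in a fixed compact subset of $U$. By the basic estimate, the admissible operators
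$$J(D_t+v_t)\qquad\text{and}\qquad\Delta_t^k+\Pi_t-\mu\quad(|\mu|\le\tfrac12)$$
have uniformly bounded inverses for large $t$.

Choose a positive smooth function $h$ which equals $|\nabla f|^2$ outside a compact subset of $U$. Proposition 2.2 applies to the first operator with
$$L=JD_0,\qquad Q_t=t\bigl(J\hat c(\nabla f)-h\bigr)+Jv_t.$$
It applies to the second, with the endomorphism $B-\mu/t$, for
$$L=\Delta_0^k,\qquad Q_t=t^2(|\nabla f|^2-h)+\Pi_t.$$
So the twisted operators have tempered inverses, uniformly in $\mu$, and
$$\operatorname{rdet}\bigl(J(D_t+v_t)\bigr)\to1,\qquad\operatorname{rdet}(\Delta^k_t+\Pi_t)\to1. \tag{4.2}$$

*Step 2: the twisted spectral projection.* In this step and the next, all operators are twisted. Put $G_\mu=(\Delta_t+\Pi_t-\mu)^{-1}$. Then $\Pi_tG_\mu\equiv\Pi_t/(1-\mu)$. For $|\mu|=1/2$ it follows that
$$(\Delta_t-\mu)\bigl(G_\mu(1-\Pi_t)-\Pi_t/\mu\bigr)\equiv1 .$$
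Hence this circle avoids the spectrum of $\Delta_t$ for large $t$. Since $G_\mu$ is holomorphic inside the circle, the corresponding spectral projection satisfies $P_t\equiv\Pi_t$.

The operator $T_t=P_t\Pi_t+(1-P_t)(1-\Pi_t)$ is congruent to $1$ and maps $\operatorname{im}\Pi_t$ onto $\operatorname{im}P_t$. Extend it by the identity on $W\otimes V$, and use $u_t=T_tv_tT_t^{-1}$ to compute $\Phi_t(\rho)$. Then
$$D_t(1-P_t)+u_t\equiv D_t+v_t,\qquad\Delta_t(1-P_t)+P_t\equiv\Delta_t+\Pi_t .$$
By (2.1) and (4.2),
$$\Phi_t(\rho)=\vartheta_1(t)^N(1+o(1))\,\varphi(\det u_t^{-1}). \tag{4.3}$$
Here $\vartheta_1(t)$ is the product $\det(J(D_t+v_t))\prod_k\det(\Delta_t^k+\Pi_t)^{m_k}$ formed with the untwisted operators.

*Step 3: integration over simplices.* The formula
$$(I_t\omega)(\sigma)=\int_\sigma e^{tf}\omega\ \in F_{x_\sigma}$$
defines a chain map $I_t\colon\operatorname{im}P_t\to C^*_{\mathcal K}(M;\rho)$ which induces our identification of cohomology. Identify $F_{x_\sigma}$ with $V$ through $U$. By Lemma 4.2, this is the identification prescribed by $\mathfrak e$.

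Put $a_\sigma=\int_\sigma e^{tf}\psi_\sigma$. A Gaussian integral shows that $e^{-tf(x_\sigma)}|a_\sigma|$ is asymptotic to a positive multiple of $t^{n/4-k/2}$, where $k=\dim\sigma$. For $v\in V$, the form $T_t(\psi_{\sigma'}\otimes v)$ differs from $\psi_{\sigma'}\otimes v$ by $O(t^{-\infty})$ in the supremum norm. By Lemma 4.1(2) and the choice of supports, for $k$-simplices $\sigma,\sigma'$ we obtain
$$\bigl(I_tT_t(\psi_{\sigma'}\otimes v)\bigr)(\sigma)=a_\sigma\bigl(\delta_{\sigma\sigma'}v+O(t^{-\infty})\bigr).$$
So $I_t$ is an isomorphism for large $t$. In the bases $T_t(\psi_\sigma\otimes v)$, the map $u_t^{-1}$ is $j_{\mathcal K}\otimes1_V$. Naturality of $\varphi$ now gives
$$\varphi(\det u_t^{-1})=\Bigl(\prod_\sigma a_\sigma^{(-1)^{\dim\sigma}}\Bigr)^N(1+o(1))\,\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}.$$
Together with (4.3), this proves (4.1). ∎

### 4.3 The main result

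**Theorem 4.4.** *Let $(M,x_0)$ be a closed connected pointed manifold with cohomology orientation $\mathfrak o$. Let $X$ be a vector field vanishing at most at $x_0$, and put $\mathfrak e=[X,0]$. For every Riemannian metric, every completion of $\hat c(X)$, and every finite-dimensional complex representation $\rho$ of $\pi_1(M,x_0)$,*
$$\tau_{\rm an}^{\rho,X,\mathfrak o}=\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}\qquad\text{in }\ \det H^*(M;\rho)\otimes(\det V)^{-\chi(M)} .$$

*Proof.* By Proposition 4.3 it suffices to show that $\Phi(\mathbf 1)=\kappa\,\tau_{\rm comb}^{\mathbf 1,\mathfrak e,\mathfrak o}$. Let $\mathfrak h\in\det H^*(M;\mathbb R)$ be the $\mathfrak o$-positive unit vector for the $L^2$ metric on harmonic forms. The Cheeger–Müller theorem [Ch, Mü] states that
$$\tau_{\rm comb}^{\mathbf 1,\mathfrak e,\mathfrak o}=\prod_k({\det}'\Delta^k)^{(-1)^{k+1}k/2}\cdot\mathfrak h ;$$
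see [BZ, Theorem 0.2] for a version without orientability. On the other hand, by definition,
$$\Phi(\mathbf 1)=\det(JD_{u_0})\prod_k({\det}'\Delta^k)^{m_k}\cdot\mathfrak h .$$
The difference $m_k-(-1)^{k+1}k/2$ is $0$ for even $k$ and $-1/2$ for odd $k$. So the quotient is (3.5). ∎

By Lemma 4.2, the theorem covers every Euler structure when $n\ge2$. On the circle the remaining ones follow from the transformation rule in [BH1]: adding $\alpha\in H_1(M;\mathbb Z)$ to $\mathfrak e$ multiplies the torsion by $\det\rho(\alpha)^{-1}$.

### 4.4 The argument and the sign

Suppose now that $\chi=0$. Let $X$ be a unit vector field, $\mathfrak e=[X,0]$ and $J=\hat c(X)$.

**Corollary 4.5.** *Let $\rho$ be acyclic, and let $P$ be the spectral projection onto the generalized kernel of $\Delta_\rho$. Let $\gamma$ be a chain contraction of $\operatorname{im}P$ with $\gamma^2=0$. Then*
$$
\mathcal T_{\rm comb}^{\mathfrak e,\mathfrak o}(\rho)^{-1}
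=\kappa^{-N}\det\Bigl(\hat c(X)\bigl(D_\rho(1-P)+(d+\gamma)P\bigr)\Big|_{\Omega^{\rm even}}\Bigr)\prod_k({\det}'\Delta_\rho^k)^{m_k}.
$$
*In particular, (1.1) holds whenever $\Delta_\rho$ is invertible.*

*Proof.* Take $u=d+\gamma$. Then $\varphi(\det u^{-1})=1$ by (3.1), and Theorem 4.4 applies. ∎

Consequently the invariant $S^{\mathfrak e}(M;\rho_1,\rho_2)\in\mathbb R/2\pi\mathbb Z$ of [BH1, Section 4.4] equals $\arg\Phi(\rho_1)-\arg\Phi(\rho_2)$. This holds for any two acyclic representations on $V$, even if they lie in different components.

**Corollary 4.6.** *Let $A_\rho=\hat c(X)D_\rho$, acting on even forms.*

1. *If $\rho$ is acyclic and unitary, then*
$$\arg\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}=-\operatorname{Im}\zeta_{A_\rho}'(0)-N\arg\kappa\qquad\text{in }\mathbb R/2\pi\mathbb Z.$$
2. *If $\rho$ is acyclic and real orthogonal, then*
$$\operatorname{sign}\tau_{\rm comb}^{\rho,\mathfrak e,\mathfrak o}=(\operatorname{sign}\kappa)^N(-1)^{\nu(A_\rho)} .$$

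*Proof.* In both cases $\Delta_\rho$ is the Hodge Laplacian and is positive definite. Apply (1.1), and for the second part also (2.3). ∎

Up to the fixed sign $(\operatorname{sign}\kappa)^N$, the argument of the torsion is thus the regularized sum of the arguments of the eigenvalues of $A_\rho$. A number $-t<0$ is an eigenvalue of $A_\rho$ exactly when $D_\rho+t\hat c(X)$ has a kernel on even forms. So the sign in (2) counts, modulo two and with multiplicity, the degenerations of this family.

**Example 4.7.** Let $M=\mathbb R/\mathbb Z$ and $X=\partial_\theta$, and give the trivial line bundle the connection $d+a\,d\theta$ with $a\notin2\pi i\mathbb Z$. Since $m_0=m_1=0$, no Laplacian appears in (1.1). The eigenvalues of $A_\rho$ are $a+2\pi ik$, $k\in\mathbb Z$, and Lerch's formula gives
$$\det A_\rho=1-e^{-a}.$$
This is the coboundary of the cell structure with one vertex and one edge, in the basis prescribed by $X$. It is a rational function of the holonomy $e^{-a}$. By contrast, $(\det\Delta_\rho^1)^{1/2}=\pm2\sinh(a/2)$ has no single-valued holomorphic branch as a function of the holonomy.

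## Appendix A Some linear algebra

Let $C$ be a finite-dimensional complex in nonnegative degrees, with cohomology $H$. Choose bases $b^q$ of the coboundaries, lifts $\tilde b^{q+1}\subset C^q$ of $b^{q+1}$, and cocycles $h^q$ representing bases of $H^q$. Let $\mathbf c\in\det C$ be defined by the bases $(b^q,h^q,\tilde b^{q+1})$, and let $\mathbf h\in\det H$ be defined by the $h^q$. The sign-refined isomorphism of [BH1, Appendix A], following [FT], is
$$\mathbf c\longmapsto(-1)^{\sum_{q\ge0}\alpha^q\beta^q}\,\mathbf h,\qquad\alpha^q=\sum_{i\ge q}\dim C^i,\quad\beta^q=\sum_{i\ge q}\dim H^i .$$

**Lemma A.1.** *Suppose $C$ has Euler characteristic $N\chi$. Write $C=H\oplus C''$, where $H$ has zero differential and $C''$ has a chain contraction $\gamma$ with $\gamma^2=0$. For every isomorphism $j\colon\hat H^{\rm odd}\to\hat H^{\rm even}$,*
$$\varphi_C\bigl(\det(j\oplus(d+\gamma))\bigr)=(-1)^{\dim H^{\rm even}}\det j .$$
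*The sign depends only on the cohomology, so (3.1) holds.*

*Proof.* Take $h^q\subset H$ and $\tilde b^q=\gamma b^q$. Then $d+\gamma$ maps the ordered basis $(b^1,\tilde b^2,b^3,\dots)$ of $C''^{\,\rm odd}$ to the ordered basis $(\tilde b^1,b^2,\tilde b^3,\dots)$ of $C''^{\,\rm even}$.

It remains to compute the sign of moving the vectors $h^q$ in front of all the vectors $b$ and $\tilde b$, in both the even and the odd basis. Each vector of $h^q$ passes $\sum_{i\le q}|b^i|$ others, where $|b^i|$ is the number of vectors in $b^i$. The total number of transpositions is therefore $\sum_i|b^i|\beta^i$. Since $|b^i|\equiv\alpha^i+\beta^i$ modulo $2$,
$$\sum_i|b^i|\beta^i\equiv\sum_i\alpha^i\beta^i+\sum_i\beta^i\equiv\sum_i\alpha^i\beta^i+\dim H^{\rm even}\pmod 2 .$$
The first sum cancels the sign in the definition of $\varphi_C$. ∎
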